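\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[KdV equation: null controllability on star graphs]{Null Controllability of the Nonlinear KdV Equation on Star Graphs from a Single Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the null controllability of the Korteweg--de Vries (KdV) equation on a finite star graph with any number of edges of arbitrary lengths. We prove that one scalar input at the central vertex steers an $L^2$ state, of any size, to zero in finite time if and only if the components of that state agree on edges of equal length. When the lengths are pairwise distinct, small states are steered to zero in arbitrarily short time. There are no critical lengths and no arithmetic conditions, although for Baire-generic lengths the linearized system is not null controllable in any time. With controls at external vertices, small-time local null controllability holds if and only if the uncontrolled edges have pairwise distinct lengths. The proofs use short oscillating pulses, whose quadratic effect distinguishes the edges, together with a backward uniqueness theorem and a rigidity property of solutions that dissipate no energy.
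\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A network of channels or of elastic vessels can be modeled by a metric graph, with one evolution equation on each edge and coupling conditions at the vertices. Actuators are usually available at very few of these vertices. The basic question of control theory on such a structure is therefore how many inputs are needed, where they must be placed, and how the answer depends on the lengths of the edges.

For linear equations the answer is typically arithmetic. A star of vibrating strings can be controlled from one vertex only under irrationality and Diophantine conditions on the lengths \cite{DZ}. For parabolic systems driven by one input, clustering of eigenvalues produces a minimal control time, which may be infinite \cite{ABGT}. We show that for the KdV equation the nonlinearity removes all conditions of this kind. The only obstruction that remains is the symmetry between two edges of the same length.

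\subsection{Control of dispersive systems on graph structure}
On a bounded interval, Rosier \cite{R97} proved local exact controllability with a Neumann control at the right endpoint, outside a set of critical lengths. The critical lengths were treated by power series expansions in \cite{CC,CeCr}. Coron, Koenig and Nguyen \cite{CKN} showed that the quadratic term can obstruct small-time controllability there. A control at the left endpoint cannot give exact controllability in $L^2$, because of smoothing, but it gives local null controllability \cite{R04,GG}; see \cite{MRRR} for the linear equation.

On star graphs, vertex conditions and well-posedness were studied in \cite{MNS,Cav,AC,PCP}. Recently, Capistrano-Filho, Parada and da Silva \cite{CPS} developed the $H^s$ theory for equilateral stars with nonhomogeneous data. Among the open problems they list are unequal lengths and controllability from the central or the external vertices.

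In the controllability results known to us for a KdV star with $N$ edges, the number of inputs grows with $N$. Ammari and Cr\'epeau \cite{AC} obtained local exact controllability with $N+1$ inputs when at most one length is critical, and asked whether this number can be reduced. Cerpa, Cr\'epeau and Moreno \cite{CCM} used $N$ inputs, and $N$ inputs of mixed type are used for the linear system in \cite{CPS0}. For null controllability, Parada \cite{Par} used $2N-2$ external inputs. These results are linear or local. For large data, stabilization is known when every edge carries an internal damping \cite{PCP,PCP2}.

\subsection{Problem formulation and functional framework}
Let $\mathcal T$ be a star graph with $N\geq2$ edges $(0,l_j)$ joined at $x=0$. The lengths $l_j>0$ are arbitrary. Fix $\alpha>N/2$. As in \cite{AC,CPS}, we consider real solutions of
\begin{equation}\label{kdv}
\begin{cases}
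\partial_tu_j+\partial_xu_j+\partial_x^3u_j+u_j\partial_xu_j=0,&t\in(0,T),\ x\in(0,l_j),\\
u_j(t,0)=u_1(t,0),&t\in(0,T),\\
\displaystyle\sum_{j=1}^N\partial_x^2u_j(t,0)=-\alpha u_1(t,0)-\frac N3u_1^2(t,0)+g_0(t),&t\in(0,T),\\
u_j(t,l_j)=p_j(t),\qquad\partial_xu_j(t,l_j)=g_j(t),&t\in(0,T),\\
u_j(0,x)=u_j^0(x),&x\in(0,l_j),
\end{cases}
\end{equation}
for $j=1,\ldots,N$. Our notation is as follows.
\begin{itemize}
\item[i.] We write $\cL=\partial_t+\partial_x+\partial_x^3$ and $\mathbb L^2(\mathcal T)=\prod_jL^2(0,l_j)$. The $L^2$ norm, on an edge or on $\mathcal T$, is $\|\cdot\|$.
\item[ii.] On an edge $(0,l)$ we set $B_T=C([0,T];L^2(0,l))\cap L^2(0,T;H^1(0,l))$. The product of these spaces over the edges is $\mathbb B_T$.
\item[iii.] A \emph{solution} of \eqref{kdv} is a function $u\in\mathbb B_T$ with $u(0)=u^0$ that satisfies the equations in the sense of distributions. For $\zeta\in C_c^\infty(0,T)$, the first equation gives $\int\zeta u_j\,dt\in H^3(0,l_j)$. Hence all the traces in \eqref{kdv} are defined as distributions in time. Solutions are unique by Remark~\ref{rem:unique}.
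\item[iv.] We denote by $J\subset\{1,\ldots,N\}$ the set of controlled external vertices, and we always take $p_j=g_j=0$ for $j\notin J$. If $J=\emptyset$, the only \emph{admissible control} is $g_0\in H^{-1/3}(0,T)$. If $J\neq\emptyset$, we take $g_0=0$, and the admissible controls are $(p_j,g_j)\in H^{1/3}(0,T)\times L^2(0,T)$, $j\in J$.
\end{itemize}

\subsection{Main results and structure of the article}
The first result determines which vertices control the network near the origin.

\begin{theorem}\label{local}
Let $J\subset\{1,\ldots,N\}$.
\begin{enumerate}
\item[i.] Suppose that the lengths $l_j$, $j\notin J$, are pairwise distinct. Then there exists $C>0$ such that, for every $T\in(0,1]$ and every $u^0\in\mathbb L^2(\mathcal T)$ with
\[
\|u^0\|\leq\exp\bigl(-CT^{-10}\bigr),
\]
there are admissible controls, of norm at most $\|u^0\|^{1/3}$, for which \eqref{kdv} has a solution with $u(T)=0$.
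\item[ii.] Suppose that $l_i=l_j$ for some $i,j\notin J$. Then every solution of \eqref{kdv} with $u(T)=0$ satisfies $u_i^0=u_j^0$, whatever the time $T$ and the inputs at the other vertices.
\end{enumerate}
\end{theorem}

Thus a star with distinct lengths is controlled by one input at the center, or by the two inputs at any one external vertex, however large $N$ is. For the central vertex we describe the whole set of null controllable states, for all lengths and with no smallness assumption.

\begin{theorem}\label{global}
Let $J=\emptyset$ and $u^0\in\mathbb L^2(\mathcal T)$. There exist $T>0$ and $g_0\in H^{-1/3}(0,T)$ for which \eqref{kdv} has a solution with $u(T)=0$ if and only if
\begin{equation}\label{sym}
u_i^0=u_j^0\quad\text{whenever}\quad l_i=l_j.
\end{equation}
The time $T$ can be chosen uniformly on bounded sets of such data. In particular, \eqref{kdv} is globally null controllable by $g_0$ alone if and only if the lengths are pairwise distinct.
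\end{theorem}

These are nonlinear phenomena, as the next result shows.

\begin{theorem}\label{linear}
Let $J=\emptyset$. For $(l_1,\ldots,l_N)$ in a dense $G_\delta$ subset of $(0,\infty)^N$, the linearization of \eqref{kdv} at the origin is not null controllable in any time.
\end{theorem}

We briefly describe the proofs. The value $b(t)=u_1(t,0)$ is treated as a control shared by all the edges. A short pulse of frequency $\rho^3$ can be designed so that its linear response vanishes on every edge once the pulse is over. Its quadratic response is the same on all edges, except for an echo from the external vertex. The common part is cancelled by a second control. The echo has size $e^{-\sqrt3\rho l_j/2}$, and its sign oscillates with $\rho$. It therefore provides an impulse of either sign on a chosen edge, with an exponentially smaller effect on all longer edges. We control the edges one at a time, from the longest to the shortest, and never compare the eigenvalues of two different edges.

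For large data, dissipation is not enough, since an edge can carry nonzero stationary waves \cite{DN}. We minimize weighted energies over the closure of the reachable set and let the ratio of the weights tend to infinity. A nonzero limit would be a solution that dissipates no energy and whose trace is a trigonometric polynomial. We exclude it by continuation to complex time.

Several ingredients come from earlier work. Power series expansions for KdV go back to Coron and Cr\'epeau \cite{CC}. Beauchard and Marbach \cite{BM} constructed scalar-input parabolic systems in which a quadratic term with an oscillating symbol restores small-time null controllability. Theirs is the closest mechanism that we know. We also use the flatness parametrization of \cite{MRRR}, the quadratic normal form of KdV (see, e.g., \cite{BIT}), and a time iteration in the spirit of \cite{LR,Mar}. The backward uniqueness argument follows the resolvent method of Agmon and Nirenberg \cite{AN}, and the energy argument is a variant of that of Jurdjevic and Quinn \cite{JQ}.

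Section~\ref{sec2} collects the linear estimates and proves Theorem~\ref{linear}. Section~\ref{sec3} proves backward uniqueness and Theorem~\ref{local}.ii. Theorem~\ref{local}.i is proved in Section~\ref{sec4}, and Theorem~\ref{global} in Section~\ref{sec5}. Section~\ref{sec6} lists some open questions. Appendix~\ref{app} contains the continuation argument.

\section{The linear problem}\label{sec2}
Constants $c,C>0$ may change from line to line and depend on $N$, $\alpha$ and the lengths.

\subsection{Well-posedness}
On an edge $(0,l)$, let $A=-\partial_x-\partial_x^3$ with domain
\[
D(A)=\{v\in H^3(0,l):v(0)=v(l)=v'(l)=0\}.
\]
Let $\mathbb A$ be the same differential operator on $\mathcal T$, with the conditions
\[
v_j(0)=v_1(0),\qquad \sum_jv_j''(0)=-\alpha v_1(0),\qquad v_j(l_j)=v_j'(l_j)=0.
\]
They generate contraction semigroups $S(t)$ and $\mathbb S(t)$.

\begin{proposition}[\cite{BSZ,AC}; see also \cite{CPS}]\label{wp}
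The following hold, with constants that are uniform for $T$ in a bounded set.
\begin{enumerate}
\item[i.] On $(0,l)$, the problem
\begin{equation}\label{edge}
\cL v=f,\qquad v(t,0)=b,\quad v(t,l)=p,\quad\partial_xv(t,l)=0,\qquad v(0)=v^0,
\end{equation}
has a unique solution in $B_T$, and
\begin{multline*}
\|v\|_{B_T}+\|\partial_xv(\cdot,0)\|_{L^2}+\|\partial_x^2v(\cdot,0)\|_{H^{-1/3}}\\
\leq C\bigl(\|v^0\|+\|b\|_{H^{1/3}}+\|p\|_{H^{1/3}}+\|f\|_{L^1_tL^2_x}\bigr).
\end{multline*}
\item[ii.] On $\mathcal T$, consider $\cL v=f$, $v(0)=v^0$, with the boundary conditions of $\mathbb A$, except that $\sum_j\partial_x^2v_j(t,0)=-\alpha v_1(t,0)+h(t)$. This problem has a unique solution in $\mathbb B_T$, and
\[
\|v\|_{\mathbb B_T}\leq C\bigl(\|v^0\|+\|h\|_{L^2}+\|f\|_{L^1_tL^2_x}\bigr).
\]
\end{enumerate}
\end{proposition}

Uniqueness holds in our distributional class: after mollification in time, a solution with zero data takes values in the domain of the generator. For $T\leq1$, the Gagliardo--Nirenberg inequality gives
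\begin{equation}\label{prod}
\|\partial_x(uv)\|_{L^1_tL^2_x}\leq CT^{1/4}\|u\|_{B_T}\|v\|_{B_T},\qquad
\|v(\cdot,0)\|_{L^4(0,T)}\leq C\|v\|_{B_T}.
\end{equation}

\begin{remark}\label{rem:unique}
Let $u,\tilde u$ solve \eqref{kdv} with the same data. By Proposition~\ref{wp}.ii and \eqref{prod},
\[
\|u-\tilde u\|_{\mathbb B_\tau}\leq C\bigl(\tau^{1/4}\|u+\tilde u\|_{\mathbb B_\tau}+\|(u_1+\tilde u_1)(\cdot,0)\|_{L^4(0,\tau)}\bigr)\|u-\tilde u\|_{\mathbb B_\tau}.
\]
Taking $\tau$ small and repeating the argument gives $u=\tilde u$.
\end{remark}

Let $\varphi$ be a smooth solution of $\cL\varphi=0$ with $\varphi(t,0)=\partial_x\varphi(t,0)=\varphi(t,l)=0$. If $v$ solves \eqref{edge} with $f=0$, integration by parts gives
\begin{equation}\label{dual}
\frac d{dt}\int_0^lv\varphi\,dx=b\,\partial_x^2\varphi(t,0)-p\,\partial_x^2\varphi(t,l).
\end{equation}

\subsection{The lateral Cauchy problem}
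For $s\in\mathbb C$, let $H(s,\cdot)$ and $G(s,\cdot)$ solve $y'''+y'+sy=0$ with $(y,y',y'')(0)=(1,0,0)$ and $(0,0,1)$, respectively. If the roots $r_1,r_2,r_3$ of $r^3+r+s=0$ are simple, then
\begin{equation}\label{HG}
H(s,x)=\sum_{k=1}^3\frac{r_k^2+1}{3r_k^2+1}e^{r_kx},\qquad G(s,x)=\sum_{k=1}^3\frac{e^{r_kx}}{3r_k^2+1}.
\end{equation}
As $s\to\infty$, the roots differ by $O(|s|^{-1/3})$ from the cube roots of $-s$.

Let $\mathcal E$ be the algebra of entire functions with $|F(s)|\leq Ce^{C|s|^{1/3}}$. It contains $H(\cdot,x)$, $G(\cdot,x)$ and their $x$-derivatives, uniformly for bounded $x$. For a smooth function $f$, an interval $I$ (possibly a point) and $R\geq1$, put
\[
[f]_{R,I}=\sum_{m\geq0}\frac{R^m}{(3m)!}\sup_I|f^{(m)}|,\qquad[f]_R=[f]_{R,\mathbb R}.
\]
The Taylor coefficients of $F\in\mathcal E$ satisfy $|F_m|\leq CR_0^m/(3m)!$ for some $R_0$. Setting $F(\partial_t)f=\sum F_mf^{(m)}$, the binomial formula gives
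\begin{equation}\label{alg}
[fg]_{R,I}\leq[f]_{R,I}[g]_{R,I},\qquad[F(\partial_t)f]_{R,I}\leq C[f]_{R',I},\quad R'=(R^{1/3}+R_0^{1/3})^3.
\end{equation}
These quantities are finite for Gevrey functions of order less than $3$, and $F(\partial_t)$ does not enlarge supports. For such functions,
\begin{equation}\label{lateral}
H(\partial_t,x)f_0+\partial_xG(\partial_t,x)f_1+G(\partial_t,x)f_2
\end{equation}
solves $\cL v=0$ with $(v,\partial_xv,\partial_x^2v)(\cdot,0)=(f_0,f_1,f_2)$. It is the only such solution, by Holmgren's theorem.

\begin{lemma}\label{gevrey}
Let $V(t)=\mathbb S(t)v^0$ or $V(t)=S(t)v^0$. For $0<\tau\leq1$, $R\geq1$ and $k=0,1,2$, we have on each edge
\[
[\partial_x^kV(\cdot,0)]_{R,[\tau,\infty)}\leq e^{C_R\tau^{-2}}\|v^0\|.
\]
\end{lemma}
\begin{proof}
Let $(s-\mathbb A)v=f$ with $\re s=1$. Pairing with $v$ and with $xv$ gives
\begin{align*}
\|v\|^2+\Bigl(\alpha-\frac N2\Bigr)|v_1(0)|^2+\frac12\sum_j|v_j'(0)|^2&=\re(f,v),\\
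\|\sqrt x\,v\|^2+\frac32\|v'\|^2-\frac12\|v\|^2+\re\sum_jv_j'(0)\overline{v_1(0)}&=\re(f,xv).
\end{align*}
Hence $\|v\|_{H^1}^2\leq C\|f\|\|v\|$. The equation then gives $|s|\|v\|_{H^{-2}}\leq C\|f\|$. Since $\|v\|^3\leq C\|v\|_{H^1}^2\|v\|_{H^{-2}}$, we obtain $\|v\|\leq C|s|^{-1/2}\|f\|$.

By a Neumann series, the resolvent is bounded on $\re s\geq1-c(1+|\im s|)^{1/2}$. Moving the Laplace inversion contour to the boundary of this region yields
\[
\|\mathbb A^m\mathbb S(\tau)\|\leq C^{m+1}(2m+1)!\,\tau^{-2m-2}.
\]
The traces of $\partial_t^mV(t)$ are bounded by $C(\|\mathbb A^mV(t)\|+\|\mathbb A^{m+1}V(t)\|)$, and summation over $m$ proves the claim. The proof for $A$ is the same, with $v(0)=0$.
\end{proof}

\subsection{Low frequencies on one edge}

\begin{lemma}\label{spectral}
The operator $A$ has finitely many eigenvalues in $|\arg s|\leq3\pi/4$. For every large $K$ there is $R_K\in[K^3,2K^3]$ such that the spectral projection $\Pi$ of $A$ associated with $\{|s|<R_K\}$ has rank $d\leq CK$, and
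\[
\|S(t)(1-\Pi)\|\leq e^{-K^3t/2},\qquad t\geq1/K.
\]
\end{lemma}
\begin{proof}
Put $D(s)=G(s,-l)$. Solving $(s-A)v=f$ by variation of constants from $x=l$ shows that $D(s)(s-A)^{-1}$ is entire, with norm at most $Ce^{C|s|^{1/3}}$. Eigenvalues are geometrically simple. Their algebraic multiplicity is therefore the order of the pole of the resolvent, which is at most the order of the zero of $D$.

In $|\arg s|\leq3\pi/4$, the root close to $-s^{1/3}$ dominates in \eqref{HG}, so $|D(s)|\geq1$ there for large $|s|$. Jensen's formula bounds the number of zeros in $|s|\leq2K^3$ by $CK$. The minimum modulus theorem \cite[Lecture~11]{Lev} gives $R_K\in[K^3,2K^3]$ with $|D|\geq e^{-CK}$ on $|s|=R_K$. Thus the resolvent is bounded by $e^{C|s|^{1/3}}$ on the boundary $\Gamma$ of $\{|s|\geq R_K,\ |\arg(-s)|\leq\pi/4\}$. Moreover,
\[
S(t)(1-\Pi)=\frac1{2\pi i}\int_\Gamma e^{st}(s-A)^{-1}ds,\qquad t>0.
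\]
To justify this formula, test both sides against a Gevrey function $\zeta$ of order $2$ with compact support in $(0,\infty)$. Since $|\int\zeta e^{st}dt|\leq Ce^{-c|s|^{1/2}}$ for $\re s\leq1$, the inversion contour $\re s=1$ can be moved to $\Gamma$, and the residues give $S(t)\Pi$. Finally, on $\Gamma$ we have $\re s\leq-|s|/\sqrt2$ and $|s|^{1/3}\leq t|s|/K$, which proves the estimate.
\end{proof}

Let $E_K$ be the $d$-dimensional space of real functions $\varphi(t)=e^{-tA^*}\varphi^0$ with $\varphi^0$ in the range of $\Pi^*$. They are entire in $t$ and can be used in \eqref{dual}. We write $\phi=\partial_x^2\varphi(\cdot,0)$ and $I_K=[0,K^{-2}]$.

\begin{lemma}\label{nodes}
For large $K$ there are points $t_1,\ldots,t_d\in I_K$, at mutual distances at least $cK^{-4}$, and a basis $\varphi^1,\ldots,\varphi^d$ of $E_K$ such that $\phi^m(t_k)=\delta_{mk}$ and
\begin{align}
|\partial_x^a\varphi^m(t,x)|&\leq e^{CK},&&|t|\leq3K^{-2},\ 0\leq x\leq l,\ a=0,1,2,\label{turan}\\
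|\partial_t\phi^m(t)|&\leq CK^4,&&\operatorname{dist}(t,I_K)\leq cK^{-4}.\label{markov}
\end{align}
\end{lemma}
\begin{proof}
Let $\varphi\in E_K$ with $|\phi|\leq1$ on $I_K$. We first prove \eqref{turan} and \eqref{markov} for $\varphi$. This function is annihilated by $\prod_{k=1}^d(\partial_t-s_k)$, where $|s_k|\leq2K^3$, and $\varphi=G(\partial_t,x)\phi$ by \eqref{lateral}. Thus
\[
\partial_x^a\varphi(t,x)=\bigl(F(\partial_t)\phi\bigr)(0),\qquad F(s)=e^{st}\partial_x^aG(s,x),
\]
and $|F|\leq e^{CK}$ on $|s|\leq3K^3$.

We use Tur\'an's interpolation argument. Take $h=c_1K^{-3}$, with $c_1<1$ fixed so that $dh\leq K^{-2}$. Let $\sum_{m<d}a_m\xi^m$ be the Hermite interpolant of $F(h^{-1}\log\xi)$ at the points $e^{hs_k}$. These points stay at a fixed positive distance from the fixed curve $\{e^z:|z|=3c_1\}$. Cauchy's formula for the divided differences and Newton's form of the interpolant give $\sum|a_m|\leq C^de^{CK}$. Since $F(s)-\sum a_me^{mhs}$ is divisible by $\prod(s-s_k)$, we have $(F(\partial_t)\phi)(0)=\sum a_m\phi(mh)$. This proves \eqref{turan}.

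In particular, $|\phi|\leq e^{CK}$ on the Bernstein ellipse of $I_K$ with parameter $2$. By the three circles theorem, $|\phi|\leq C$ inside the ellipse with parameter $1+1/K$. This region contains the complex $cK^{-4}$-neighborhood of $I_K$, and Cauchy's estimate gives \eqref{markov}.

By \eqref{turan} and homogeneity, the map $\varphi\mapsto\phi|_{I_K}$ is injective. Choose $t_1,\ldots,t_d\in I_K$ maximizing the modulus of the determinant of the values of a basis at these points. By Cramer's rule, the corresponding Lagrange basis satisfies $|\phi^m|\leq1$ on $I_K$. The separation of the points follows from \eqref{markov}.
\end{proof}

\subsection{Lack of controllability}

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $u$ solve the linearized system with $u(T)=0$, and put $b=u_1(\cdot,0)$. If $G(\lambda,-l_j)=0$, then \eqref{dual} with $\varphi=e^{-\lambda t}G(\lambda,-x)$ gives
\begin{equation}\label{moment}
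\int_0^Te^{-\lambda t}b(t)\,dt=-\int_0^{l_j}u_j^0(x)G(\lambda,-x)\,dx.
\end{equation}
Let $\mathcal F_m$ be the set of length vectors for which every $u^0$ can be steered to zero in time $m$ with $\|b\|_{L^2}\leq m\|u^0\|$. The solutions vanishing at time $T$, with arbitrary $g_0$, form a closed subspace of $\mathbb B_T$. By the open mapping theorem, every null controllable length vector lies in some $\mathcal F_m$. It suffices to show that $\mathcal F_m$ is nowhere dense.

For $\kappa>0$, $\nu=\sqrt{1+3\kappa^2}$ and $\lambda=-8\kappa^3-2\kappa$, we have
\[
(9\kappa^2+\nu^2)G(\lambda,-x)=e^{-2\kappa x}-e^{\kappa x}\Bigl(\cos\nu x-\frac{3\kappa}\nu\sin\nu x\Bigr).
\]
This function changes sign between consecutive positive multiples of $\pi/\nu$. Hence the length vectors with $G(\lambda,-l_1)=G(\lambda,-l_2)=0$ for some real $\lambda$ are dense.

For lengths close to such a vector, Hurwitz's theorem gives zeros $\lambda_j$ of $G(\cdot,-l_j)$, $j=1,2$, as close to $\lambda$ as we wish. Take $u_1^0(x)=G(\lambda,-x)$ and $u_j^0=0$ for $j\geq2$. Then \eqref{moment} gives $|\int_0^m(e^{-\lambda_1t}-e^{-\lambda_2t})b\,dt|\geq c$, which is incompatible with $\|b\|_{L^2}\leq m\|u^0\|$. So each vector of a dense set has a neighborhood disjoint from $\mathcal F_m$.
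\end{proof}

\section{Backward uniqueness}\label{sec3}
The eigenvalues of $A$ tend to infinity along the negative axis. With a suitable spatial weight, the resolvent is small on vertical lines passing between them.

\begin{lemma}\label{resolvent}
Let $\kappa$ be large, with $\nu=\sqrt{1+3\kappa^2}\in(\pi/l)\mathbb N$, and let $\re s=-\lambda$, where $\lambda=8\kappa^3+2\kappa$. If $v\in D(A)$ and $(s-A)v=h'$, then
\[
\kappa\|e^{\kappa x}v\|+\|(e^{\kappa x}v)'\|\leq C\|e^{\kappa x}h\|,
\]
with $C$ independent of $\kappa$ and $s$.
\end{lemma}
\begin{proof}
Put $\varrho=|s|^{1/3}\geq\kappa$, and order the roots by increasing real part. A root $r=\xi+i\eta$ satisfies
\begin{equation}\label{realpart}
\xi^3-3\xi\eta^2+\xi=\lambda.
\end{equation}
If $\xi=-\kappa$, then $\eta=\pm\nu$ and $s$ is real. As $|\im s|\to\infty$, the real parts of the roots tend to $-\infty$, $0$ and $+\infty$. By continuity, the numbers $\mu_k=r_k+\kappa$ satisfy $\re\mu_1\leq0\leq\re\mu_2$ on the whole line. Also $\re\mu_3\geq c\varrho$.

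Let $E(x)=e^{r_1x}/(3r_1^2+1)$ for $x>0$ and $E(x)=-\sum_{k=2,3}e^{r_kx}/(3r_k^2+1)$ for $x<0$. This is a $C^1$ fundamental solution of $\partial_x^3+\partial_x+s$, and $|e^{\kappa x}E^{(m)}|\leq C\varrho^{m-2}$ for $m\leq2$. Hence $v_0(x)=\int_0^lE'(x-y)h(y)\,dy$ solves the equation on $(0,l)$, and
\[
\varrho|e^{\kappa x}v_0|+|(e^{\kappa x}v_0)'|\leq C\|e^{\kappa x}h\|.
\]
The function $e^{\kappa x}(v-v_0)$ is a linear combination of $e^{\mu_1x}$, $e^{\mu_2(x-l)}$ and $e^{\mu_3(x-l)}$, which are bounded by $1$. The matrix of the functionals $f(0)$, $f(l)$, $\varrho^{-1}f'(l)$ on these three functions has bounded entries. Its determinant is
\[
\frac{r_3-r_2}\varrho\Bigl(1-q\,e^{(r_1-r_2)l}\Bigr)+o(1),\qquad q=\frac{r_3-r_1}{r_3-r_2}=e^{\pm i\pi/3}+o(1),
\]
uniformly in $s$ as $\kappa\to\infty$. It suffices to bound this determinant away from zero.

Suppose that $qe^{(r_1-r_2)l}\to1$ along a sequence with $\kappa\to\infty$. Then $\re(r_1-r_2)\to0$, so both real parts are $-\kappa+o(1)$. By \eqref{realpart}, both imaginary parts are $\pm\nu+o(1)$. Since $\nu l\in\pi\mathbb N$, we get $e^{(r_1-r_2)l}\to1$, and hence $q\to1$, a contradiction.
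\end{proof}

\begin{proposition}\label{backward}
Let $a,v\in B_T$ satisfy
\[
\cL v+\partial_x(av)=0,\qquad v(t,0)=v(t,l)=\partial_xv(t,l)=0.
\]
If $v(T)=0$, then $v=0$.
\end{proposition}
\begin{proof}
Fix $t_0\in(0,T)$ and a smooth function $\zeta$ that vanishes near $0$ and equals $1$ for $t\geq t_0$. Put $h=-a\zeta v+\zeta'\int_0^xv$. Since $v(T)=0$ and $A$ is closed, the Laplace transforms over $(0,T)$ satisfy $\widehat{\zeta v}(s)\in D(A)$ and $(s-A)\widehat{\zeta v}=\partial_x\hat h$.

Set $V=e^{\lambda t+\kappa x}\zeta v$. Lemma~\ref{resolvent}, Plancherel's theorem and $\|f\|_{L^\infty}^2\leq2\|f\|\|f'\|$ give
\[
\|V\|_{L^2_tL^\infty_x}\leq C\kappa^{-1/2}\|e^{\lambda t+\kappa x}h\|_{L^2_tL^2_x}
\leq C\kappa^{-1/2}\|a\|_{L^\infty_tL^2_x}\|V\|_{L^2_tL^\infty_x}+C_{v,\zeta}e^{\lambda t_0+\kappa l}.
\]
We absorb the first term and let $\kappa\to\infty$. Since $\lambda/\kappa\to\infty$, it follows that $v=0$ for $t>t_0$. As $t_0$ is arbitrary, $v=0$.
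\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}.ii]
Apply Proposition~\ref{backward} to $v=u_i-u_j$ and $a=(u_i+u_j)/2$.
\end{proof}

\section{Local null controllability of the nonlinear problem}\label{sec4}
In this section the edges outside $J$ are labeled $1,\ldots,n$, with $l_1<\cdots<l_n$. We fix an auxiliary length $l_*>l_n$. For data of size $\eps$ we look for $u\approx\eps^{1/2}z+\eps v$. On the edges $i\leq n$ this leads to
\begin{equation}\label{second}
\begin{cases}
\cL z_i=0,\qquad\cL v_i=-z_i\partial_xz_i,\\
z_i(t,0)=b_1(t),\qquad v_i(t,0)=b_2(t),\\
z_i=\partial_xz_i=v_i=\partial_xv_i=0\quad\text{at }x=l_i,\\
z_i(0)=0,\qquad v_i(0)=v_i^0.
\end{cases}
\end{equation}

\subsection{Pulses}
For $i\in\{1,\ldots,n,*\}$, put
\[
Q_i(s)=\partial_xH(s,-l_i),\qquad m_i(s)=\frac{H(s,-l_i)}{Q_i(s)},\qquad Q=Q_1\cdots Q_nQ_*.
\]
Let $y$ be a real Gevrey function of order less than $3$ with compact support in $[0,\infty)$. Define
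\begin{equation}\label{flat}
\begin{gathered}
U_i(t,x)=H(\partial_t,x-l_i)\,\frac Q{Q_i}(\partial_t)\,y,\qquad z_i=\partial_xU_i,\\
b_1=Q(\partial_t)y,\qquad b_2=-\frac16U_*(\cdot,0)^2.
\end{gathered}
\end{equation}
Then $\cL U_i=0$, and $z_i$ satisfies its equations in \eqref{second}. It vanishes at all times outside the support of $y$.

Since $\cL(U_i^2)=6z_i\partial_xz_i$, the function $v_i+U_i^2/6$ solves \eqref{edge} with $f=0$, with initial datum $v_i^0$, and with left and right Dirichlet data
\begin{equation}\label{effective}
\beta_i=\frac16\bigl(U_i(\cdot,0)^2-U_*(\cdot,0)^2\bigr),\qquad\gamma_i=\frac16U_i(\cdot,l_i)^2.
\end{equation}
These data are quadratic in $y$, and they are additive over functions $y$ with disjoint supports.

\begin{lemma}\label{pulse}
Let $1\leq j\leq n$. For large $\rho$, put $\sigma=\rho^{-19/10}$. There are functions $y^+$ and $y^-$ supported in $[0,\sigma]$, with $[y^\pm]_R\leq e^{C_R\rho}$ for every $R$, whose data \eqref{effective} satisfy
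\begin{gather*}
\int\beta_j^\pm\,dt=\pm1,\qquad\|\beta_j^\pm\|_{L^1}\leq2,\\
\|\gamma_i^\pm\|_{H^1}\leq e^{-c\rho}\quad(i\geq j),\qquad\|\beta_i^\pm\|_{H^1}\leq e^{-c\rho}\quad(i>j).
\end{gather*}
\end{lemma}
\begin{proof}
We divide the proof into three steps.

\medskip
\noindent\textbf{Step 1.} \textit{The symbols.}
The functions $F_i^\pm=Q(m_i\pm m_*)$ and $F_i^0=Q/Q_i$ belong to $\mathcal E$ and are real on $\mathbb R$. We have
\[
6\beta_i=\bigl(F_i^+(\partial_t)y\bigr)\bigl(F_i^-(\partial_t)y\bigr),\qquad6\gamma_i=\bigl(F_i^0(\partial_t)y\bigr)^2.
\]
In this proof the imaginary unit is written $\mathrm i$. At $s=\mathrm i\omega$, with $\omega\to+\infty$, label the roots so that
\[
r_1=\omega^{1/3}e^{-5\pi\mathrm i/6}+o(1),\qquad r_2=\mathrm i\omega^{1/3}+o(1),\qquad r_3=\omega^{1/3}e^{-\pi\mathrm i/6}+o(1).
\]
Continue them to the disc $|s-\mathrm i\omega|\leq\eta\omega$, where $\eta>0$ is small and fixed. In this disc, $\re(r_2-r_1)$ and $\re(r_3-r_2)$ are at least $c\omega^{1/3}$. Put $e_i=e^{(r_1-r_2)l_i}$ and $k_0=1-e^{4\pi\mathrm i/3}$, which is the limit of $1-r_2/r_1$. By \eqref{HG},
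\[
Q_i=\Bigl(\frac13+o(1)\Bigr)r_1e^{-r_1l_i},\qquad r_1m_i=1+(k_0+o(1))e_i.
\]
Since $e_*=o(e_i)$ for $i\leq n$, we obtain, uniformly in the disc,
\begin{equation}\label{symbols}
F_i^+=(2+o(1))\frac Q{r_1},\qquad F_i^-=(k_0+o(1))e_i\frac Q{r_1},\qquad F_i^0=(3+o(1))e^{r_1l_i}\frac Q{r_1}.
\end{equation}

\medskip
\noindent\textbf{Step 2.} \textit{Action on a wave packet.}
Let $\omega\in[\rho^3,8\rho^3]$. Let $F$ be one of the functions in \eqref{symbols}, possibly multiplied by $s$. Then
\begin{equation}\label{slow}
|F(\mathrm i\omega+\xi)|\leq C|F(\mathrm i\omega)|\exp\bigl(C\min\{|\xi|\rho^{-2},|\xi|^{1/3}\}\bigr),\qquad\xi\in\mathbb C.
\end{equation}
For $|\xi|\leq\eta\omega$, this follows from Step~1 and $|r_k'(s)|\leq C\rho^{-2}$. For larger $|\xi|$, it follows from $F\in\mathcal E$ and $|F(\mathrm i\omega)|\geq e^{-C\rho}$.

Fix a nonzero real Gevrey function $\chi$ of order $21/20$ supported in $[0,1]$, and put $\chi_\sigma(t)=\chi(t/\sigma)$. We have
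\[
F(\partial_t)\bigl(e^{\mathrm i\omega t}\chi_\sigma\bigr)=e^{\mathrm i\omega t}\sum_{m\geq0}\frac{F^{(m)}(\mathrm i\omega)}{m!}\chi_\sigma^{(m)}.
\]
On the circle $|\xi|=m\max\{m,\rho\}^2$, the minimum in \eqref{slow} is at most $m$. By Cauchy's estimate, the term of order $m\geq1$ is bounded by
\[
|F(\mathrm i\omega)|\Bigl(\frac{Cm^{1/20}}{\sigma\max\{m,\rho\}^2}\Bigr)^m\leq|F(\mathrm i\omega)|\bigl(C\rho^{-1/20}\bigr)^m.
\]
Therefore
\begin{equation}\label{packet}
F(\partial_t)\bigl(e^{\mathrm i\omega t}\chi_\sigma\bigr)=F(\mathrm i\omega)e^{\mathrm i\omega t}\bigl(\chi_\sigma+o(1)\bigr),
\end{equation}
where the error is uniformly small and supported in $[0,\sigma]$.

\medskip
\noindent\textbf{Step 3.} \textit{Choice of the frequency and the amplitude.}
From now on the symbols are evaluated at $\mathrm i\omega$. The argument of $e_j$ is $-\frac32l_j\omega^{1/3}+o(1)$. We can thus choose $\omega\in[\rho^3,8\rho^3]$ so that $k_0e_j$ is real, with the prescribed sign. Take
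\[
y^\pm=a\re\Bigl(\frac{r_1}Qe^{\mathrm i\omega t}\chi_\sigma\Bigr),\qquad a>0.
\]
By \eqref{symbols} and \eqref{packet},
\[
6\beta_j^\pm=\pm a^2|k_0e_j|\bigl(2\chi_\sigma^2\cos^2\omega t+o(1)\bigr)\quad\text{on }[0,\sigma].
\]
Since $\omega\sigma\to\infty$, there is a value $a^2\asymp\sigma^{-1}|e_j|^{-1}$ for which $\int\beta_j^\pm=\pm1$. For this value, $\|\beta_j^\pm\|_{L^1}=1+o(1)$. Now $|e_i|\asymp|e^{r_1l_i}|\asymp\exp(-\frac{\sqrt3}2l_i\omega^{1/3})$, so the same formulas give
\[
\|\beta_i^\pm\|_{H^1}\leq C\omega\sigma^{-1}\frac{|e_i|}{|e_j|},\qquad\|\gamma_i^\pm\|_{H^1}\leq C\omega\sigma^{-1}\frac{|e_i|^2}{|e_j|}.
\]
These are the required bounds, because $l_i>l_j$ for $i>j$. Finally, $a|r_1/Q|$, $[e^{\mathrm i\omega t}]_R$ and $[\chi_\sigma]_R\leq\exp(C_R\sigma^{-20/39})$ are all at most $e^{C_R\rho}$. The bound on $y^\pm$ follows from \eqref{alg}.
\end{proof}

\subsection{The second order system}
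We first reduce one component without disturbing the longer edges.

\begin{proposition}\label{oneedge}
There are constants $0<c_0\leq1\leq C_0$ with the following property. Let $1\leq j\leq n$, let $\rho$ be large, and put $\tau=\rho^{-1/10}$. For every $v^0$ there is $y$, supported in $[0,\tau/2]$ and with $[y]_R^2\leq e^{C_R\rho}\|v^0\|$, such that the solution of \eqref{second}--\eqref{flat} satisfies
\[
\|v(\tau)\|\leq e^{C_0\rho}\|v^0\|,\qquad\|v_j(\tau)\|\leq e^{-c_0\rho}\|v^0\|,
\]
and $\|v_i(\tau)\|\leq\|v_i^0\|+e^{-c_0\rho}\|v^0\|$ for $i>j$.
\end{proposition}
\begin{proof}
Apply Lemmas~\ref{spectral} and \ref{nodes} on the edge $(0,l_j)$, with $K=\rho^{3/8}$. Then
\begin{equation}\label{scales}
K=o(\rho),\qquad K^5\sigma=\rho^{-1/40},\qquad K^3\tau=\rho^{41/40}.
\end{equation}
In particular, the intervals $[t_k,t_k+\sigma]$ are disjoint and lie in $[0,t_*)$, where $t_*=2K^{-2}\leq\tau/2$. For $a\in\mathbb R^d$, set
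\[
y(t)=\sum_{k=1}^d|a_k|^{1/2}\,y^{\operatorname{sgn}a_k}(t-t_k).
\]
By \eqref{dual}, \eqref{effective} and Lemmas~\ref{nodes} and \ref{pulse},
\[
\bigl(v_j(t_*),\varphi^m(t_*)\bigr)=\bigl(v_j^0,\varphi^m(0)\bigr)+a_m+\sum_{k=1}^d\epsilon_{mk}^{\operatorname{sgn}a_k}a_k,
\]
where the numbers $\epsilon_{mk}^\pm$ do not depend on $a$, and
\[
|\epsilon_{mk}^\pm|\leq CK^4\sigma+e^{CK-c\rho}.
\]
By \eqref{scales} and $d\leq CK$, we have $d|\epsilon_{mk}^\pm|\leq1/2$. Thus the last sum is a $\frac12$-Lipschitz function of $a$ for the maximum norm. The contraction principle gives $a$, with $\max|a_k|\leq e^{CK}\|v^0\|$, for which all the left-hand sides vanish. This means that $\Pi v_j(t_*)=0$.

The bounds on $y$, on $v(t)$ for $t_*\leq t\leq\tau$, and on $v_i(\tau)$ for $i>j$ follow from Lemma~\ref{pulse}, \eqref{alg}, Proposition~\ref{wp}.i and the contractivity of $S$. Finally, Lemma~\ref{spectral} and \eqref{scales} give
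\[
\|v_j(\tau)\|\leq e^{-K^3\tau/4}\|v_j(t_*)\|\leq e^{C\rho-K^3\tau/4}\|v^0\|\leq e^{-\rho}\|v^0\|.\qedhere
\]
\end{proof}

We now treat the whole graph.

\begin{proposition}\label{alledges}
There are $\delta\in(0,1/10)$ and $C>0$ with the following property. For large $\Lambda$ and $v^0\in\mathbb L^2(\mathcal T)$ with $\|v^0\|\leq1$, there are $T\leq C\Lambda^{-1/10}$, functions $b_1,b_2$, and $z,v\in\mathbb B_T$ that satisfy \eqref{second} on all $N$ edges, except for the conditions at $x=l_j$, $j\in J$, and such that
\[
z(T)=0,\qquad\|v(T)\|\leq e^{-2\delta\Lambda},\qquad\|z\|_{\mathbb B_T}^2+\|v\|_{\mathbb B_T}\leq e^{\Lambda/10}.
\]
In addition:
\begin{enumerate}
\item[i.] If $J=\emptyset$, then $b_1,b_2\in H_0^1(0,T)$, with norms at most $e^{\Lambda/20}$.
\item[ii.] If $J\neq\emptyset$, the traces of $z_j,\partial_xz_j,v_j,\partial_xv_j$ at $x=l_j$ have $C^1$ norms at most $e^{\Lambda/20}$, and
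\begin{equation}\label{kirchhoff}
\sum_{j=1}^N\partial_x^2z_j(\cdot,0)=-\alpha b_1,\qquad\sum_{j=1}^N\partial_x^2v_j(\cdot,0)=-\alpha b_2-\frac N3b_1^2.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\theta>0$ be small. The constants $C_R$ below do not depend on $\theta$, and $\Lambda$ is taken large in terms of $\theta$.

\medskip
\noindent\textbf{Step 1.} \textit{The edges outside $J$.}
Apply Proposition~\ref{oneedge} successively for $j=n,n-1,\ldots,1$, with $\rho_j=\theta^j\Lambda$. This takes a time $T_1\leq C_\theta\Lambda^{-1/10}$. If $4C_0\theta\leq c_0$, the norm of the state before the stage $j$ is at most
\[
\exp\Bigl(C_0\sum_{i>j}\rho_i\Bigr)\leq e^{2C_0\theta\rho_j}\leq e^{c_0\rho_j/2}.
\]
Hence this stage makes $\|v_j\|\leq e^{-c_0\rho_j/2}$, and it increases $\|v_i\|$, $i>j$, by at most the same amount. For some $\delta=\delta(\theta)\in(0,1/10)$, the resulting function $y$ therefore satisfies
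\begin{equation}\label{cascade}
\sum_{i\leq n}\|v_i(T_1)\|\leq e^{-3\delta\Lambda},\qquad[y]_R\leq e^{C_R\theta\Lambda}.
\end{equation}
If $J=\emptyset$, the proposition follows from \eqref{alg}, \eqref{flat}, \eqref{effective} and Proposition~\ref{wp}.i, once $\theta$ is small. If $n=0$, we take $y=0$.

\medskip
\noindent\textbf{Step 2.} \textit{Regular traces when $J\neq\emptyset$.}
Put $\tau=\Lambda^{-1/10}$ and $V(t)=\mathbb S(t)v^0$. Let $\zeta(t)=\zeta_0(t/\tau)$, where $\zeta_0$ is Gevrey of order $2$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. On the edges $i\leq n$ we proceed in three phases.

On $[0,3\tau]$ we take $b_1=0$ and $b_2=\zeta V_1(\cdot,0)$. Then $v_i=V_i$ on $[0,2\tau]$, and $\|v_i\|_{B_{3\tau}}\leq\Lambda^C$ by Proposition~\ref{wp} and the bound for $\mathbb A^m\mathbb S(\tau)$. Next we apply Step~1, rescaling $y$ by the square root of the norm of the state. Finally we take $b_1=b_2=0$ for a further time $\tau$, and we call $T$ the final time.

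Call $f$ \emph{moderate} if $[f]_{R,[\tau,T]}\leq e^{C_R\theta\Lambda}$ for each $R$ and all large $\Lambda$. By \eqref{alg}, this property is preserved by sums, by products and by $F(\partial_t)$, $F\in\mathcal E$. The functions $y$, $\zeta$ and $\partial_x^kV_j(\cdot,0)$, $k\leq2$, are moderate, by \eqref{cascade} and Lemma~\ref{gevrey}.

The function $W=v_i+U_i^2/6-V_i$ solves \eqref{edge} with zero source, zero initial datum, and moderate boundary data vanishing for $t\leq2\tau$. Apply Proposition~\ref{wp}.i to its time derivatives, and use
\[
\|\partial_t^mW\|_{H^3}\leq C\bigl(\|\partial_t^mW\|+\|\partial_t^{m+1}W\|\bigr).
\]
It follows that $\partial_x^2v_i(\cdot,0)$ is moderate for $i\leq n$.

\medskip
\noindent\textbf{Step 3.} \textit{The edges in $J$.}
Since $H(0,x)=1$, we have $Q(0)=0$. So $b_1$ has the primitive $b_0=(Q/s)(\partial_t)y$, which vanishes outside the support of $y$. For $j\in J=\{n+1,\ldots,N\}$, let $U_j$ be the solution \eqref{lateral} with data $(f_j,b_1,0)$. Here $f_j=0$ for $j<N$, and $f_N$ is determined by
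\[
\sum_{j=1}^NU_j(\cdot,0)=(\alpha-N)b_0.
\]
Put $z_j=\partial_xU_j$. Since $\partial_x^2z_j=-\partial_tU_j-z_j$, the first identity in \eqref{kirchhoff} holds.

For $j\in J$ and $t\geq\tau$, define $v_j$ by requiring that $v_j+U_j^2/6$ have the form \eqref{lateral} and that
\[
(v_j,\partial_xv_j,\partial_x^2v_j)(\cdot,0)=\bigl(b_2,\ \zeta\,\partial_xV_j(\cdot,0),\ \zeta\,\partial_x^2V_j(\cdot,0)\bigr).
\]
For $j=N$ we replace the last entry by the value imposed by the second identity in \eqref{kirchhoff}. On $[\tau,2\tau]$ these are the Cauchy data of $V_j$. Hence $v_j=V_j$ there, and we set $v_j=V_j$ on $[0,\tau]$. All the Cauchy data are moderate, so \eqref{alg} gives the upper bounds of the proposition for small $\theta$.

Near $t=T$, the only nonzero Cauchy datum on these edges is $\partial_x^2v_N(\cdot,0)=-\sum_{i\leq n}\partial_x^2v_i(\cdot,0)$. Lemma~\ref{gevrey}, applied on the last phase, together with \eqref{alg} and \eqref{cascade}, gives
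\[
\|v(T)\|\leq e^{C\tau^{-2}}\Lambda^Ce^{-3\delta\Lambda}\leq e^{-2\delta\Lambda}.\qedhere
\]
\end{proof}

\subsection{Time iteration}

\begin{proof}[Proof of Theorem~\ref{local}.i]
Let $\eps=\|u^0\|>0$ be small. Apply Proposition~\ref{alledges} with $\Lambda=\log(1/\eps)$ and $v^0=u^0/\eps$, and call $T_\eps$ the time it provides. The function $\bar u=\eps^{1/2}z+\eps v$ has norm at most $2\eps^{9/20}$ in $\mathbb B_{T_\eps}$. Moreover,
\[
\cL\bar u+\bar u\partial_x\bar u=\partial_x\bigl(\eps^{3/2}zv+\tfrac12\eps^2v^2\bigr)
\]
is $O(\eps^{27/20})$ in $L^1_tL^2_x$, by \eqref{prod}. We seek $u=\bar u+r$ with $r(0)=0$.

If $J=\emptyset$, we impose on each $r_j$ the boundary conditions of $A$ and use Proposition~\ref{wp}.i. If $J\neq\emptyset$, we use Proposition~\ref{wp}.ii. In view of \eqref{kirchhoff}, the junction datum for $r$ is then
\[
h=-\frac N3\Bigl(\bigl(\eps^{1/2}b_1+\eps b_2+r_1(\cdot,0)\bigr)^2-\eps b_1^2\Bigr),
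\]
whose value at $r=0$ is $O(\eps^{27/20})$ in $L^2$. In both cases, \eqref{prod} and the contraction principle give a solution with $\|r\|_{\mathbb B_{T_\eps}}\leq C\eps^{27/20}$. Consequently,
\[
\|u(T_\eps)\|\leq\eps^{1+2\delta}+C\eps^{27/20}\leq\eps^{1+\delta},\qquad T_\eps\leq C|\log\eps|^{-1/10}.
\]
The norms of $u$ and of the boundary data used are $O(\eps^{9/20})$.

We repeat this construction from the state reached, stopping if it is zero. The $k$th state has norm at most $\eps^{(1+\delta)^k}$. The total time is at most $C|\log\eps|^{-1/10}$, and the norms of the solutions and of the boundary data are summable. We concatenate the pieces and extend them by zero up to time $T$.

If $J\neq\emptyset$, this gives the required controls, since the zero extension of a $C^1$ function on an interval of length at most $1$ has $H^{1/3}$ norm bounded by a constant times its $C^1$ norm. If $J=\emptyset$, we obtain solutions on the edges with a common value $b=u_j(\cdot,0)\in H_0^1(0,T)$. We then define
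\begin{equation}\label{g0}
g_0=\sum_{j=1}^N\partial_x^2u_j(\cdot,0)+\alpha b+\frac N3b^2,
\end{equation}
which is $O(\eps^{9/20})$ in $H^{-1/3}(0,T)$ by Proposition~\ref{wp}.i.
\end{proof}

\section{Global null controllability of the nonlinear problem}\label{sec5}
Throughout this section $J=\emptyset$. By \eqref{g0}, it suffices to find one function $b\in H_0^1(0,T)$ that steers to zero, for $l=l_1,\ldots,l_N$, the solutions of
\begin{equation}\label{single}
\cL u+u\partial_xu=0,\qquad u(t,0)=b(t),\qquad u(t,l)=\partial_xu(t,l)=0.
\end{equation}
Section~\ref{sec4} does this for small data and any number $N\geq1$ of distinct lengths.

We recall some facts from \cite{BSZ}. For $u^0\in L^2(0,l)$ and $b\in H_0^1(0,T)$, problem \eqref{single} has a unique solution in $B_T$, which depends continuously on the data. For $b\in C_c^\infty(0,T)$ and compatible $u^0\in H^k$, $k=1,2,3$, the solution is bounded in $C([0,T];H^k)\cap L^2(0,T;H^{k+1})$ in terms of the data. When $b=0$ we speak of the \emph{free flow}. It satisfies
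\begin{equation}\label{energy}
\|u(t)\|^2+\int_0^t|\partial_xu(t',0)|^2dt'=\|u^0\|^2.
\end{equation}
Using the gain of one derivative three times, we see that free solutions are continuous in $H^3$ for $t>0$, and that the free flow at time $1$ maps bounded sets of $L^2$ into bounded sets of $D(A)$.

We also use the unique continuation theorem of Saut and Scheurer \cite{SS} in the following form. If $v\in L^2(t_1,t_2;H^3(0,l))$ solves $\cL v+a_1\partial_xv+a_0v=0$ with bounded coefficients, and $v=\partial_xv=\partial_x^2v=0$ at $x=0$, then $v=0$.

\subsection{Trapped solutions}

\begin{definition}
A free solution of \eqref{single} is \emph{trapped} if $\|u(t)\|$ is constant for $t\geq0$, that is, if $\partial_xu(\cdot,0)=0$. Its \emph{trace} is $w=\partial_x^2u(\cdot,0)$.
\end{definition}

Let $\mathcal W_l$ be the space of real trigonometric polynomials whose frequencies are the numbers $\omega\neq0$ such that $i\omega$ is an eigenvalue of $A$. It is finite dimensional by Lemma~\ref{spectral}.

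\begin{lemma}\label{small}
If $u$ is trapped and $\eps=\|u^0\|$ is small, then the distance in $H^{-1/3}(0,1)$ from $w$ to $\mathcal W_l$ is at most $C\eps^2$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the span of the eigenfunctions of $A$ with imaginary eigenvalues. Since $S$ is a contraction semigroup, they are also eigenfunctions of $A^*$. Hence $S$ is isometric on $\mathcal M$ and leaves $\mathcal M^\perp$ invariant. By Lemma~\ref{spectral}, there is $T\geq1$ such that $S(T)$ has norm at most $1/2$ on $\mathcal M^\perp$.

Write $u^0=m+m^\perp$. By Proposition~\ref{wp}.i and \eqref{prod}, the difference $u-S(\cdot)u^0$ is $O(\eps^2)$ on $(0,T)$ in all the norms of that proposition. The linear energy identity gives
\[
\frac34\|m^\perp\|^2\leq\|u^0\|^2-\|S(T)u^0\|^2=\int_0^T\bigl|\partial_x(S(t)u^0)(0)\bigr|^2dt\leq C\eps^4.
\]
Thus $w=\partial_x^2(S(\cdot)m)(0)+O(\eps^2)$. It remains to show that the component of $m$ in $\ker A$ is $O(\eps^2)$. This kernel is trivial unless $l\in2\pi\mathbb N$, in which case it is spanned by $1-\cos x$. We assume the latter, and we must prove that
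\[
\mu(t):=\int_0^lu(t,x)(1-\cos x)\,dx=O(\eps^2).
\]

The KdV equation is equivalent to $\partial_tX-\partial_xY+[X,Y]=0$ for the Lax pair
\[
X=\begin{pmatrix}0&1\\-k&0\end{pmatrix},\qquad
Y=\frac16\begin{pmatrix}\partial_xu&-2u\\\partial_x^2u+2ku&-\partial_xu\end{pmatrix},\qquad k=\frac14+\frac u6.
\]
Let $\Phi(t)$ be the transfer matrix of $\partial_x\psi=X\psi$ from $0$ to $l$. It is bounded in time, and $\Phi'=Y(t,l)\Phi-\Phi Y(t,0)$ for $t>0$. Since $u=\partial_xu=0$ at both endpoints, the first row gives
\[
\Phi_{12}'=0,\qquad\Phi_{11}'=-\frac16\Phi_{12}\,w.
\]
Expanding about the solution $2\sin(x/2)$ of $\psi''+\psi/4=0$, we find $\Phi_{12}=\pm\frac13\mu(t)+O(\eps^2)$, uniformly in $t$, with a sign depending only on $l$. If $\Phi_{12}=0$, we are done.

Otherwise $w$ has a bounded primitive on $[1,\infty)$. Choose a smooth function $\xi$ with $\xi'+\xi'''=1-\cos x$ and $\xi(l)=0$. Then
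\[
\frac d{dt}\int_0^lu\xi\,dx=\mu(t)+\frac12\int_0^lu^2\xi'\,dx+\xi(0)w(t).
\]
So the long time averages of $\mu$ are $O(\eps^2)$. Hence the constant $\Phi_{12}$ is $O(\eps^2)$, and so is $\mu(t)$ for every $t\geq0$.
\end{proof}

The following rigidity property is proved in Appendix~\ref{app}.

\begin{proposition}\label{rigid}
Let $u$ be a trapped solution whose trace coincides on $(0,1)$ with a trigonometric polynomial without constant term. Then $u=0$.
\end{proposition}

\subsection{Weighted energies and proof of Theorem~\ref{global}}

\begin{proof}[Proof of Theorem~\ref{global}]
Condition \eqref{sym} is necessary by Theorem~\ref{local}.ii. Conversely, two edges with the same length and the same initial datum carry the same solution of \eqref{single} for every $b$. We may thus assume that the lengths are pairwise distinct. We argue by induction on $N\geq1$.

Let $\mathcal C\subset\mathbb L^2(\mathcal T)$ be the closure of the set of states reachable from $u^0$ with some $T>0$ and $b\in H_0^1(0,T)$. By continuous dependence, $\mathcal C$ is invariant under all such controls. In view of the local result, it suffices to prove that $0\in\mathcal C$.

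\medskip
\noindent\textbf{Step 1.} \textit{Minimizers.}
For $M\geq1$, put
\[
E_M(z)=\|z_N\|^2+M\sum_{j<N}\|z_j\|^2,\qquad e(M)=\inf_{\mathcal C}E_M.
\]
By the induction hypothesis, which is void if $N=1$, the set $\mathcal C$ contains a state whose first $N-1$ components vanish. Hence the nondecreasing function $e$ is bounded.

The free flow at time $1$ is compact and does not increase $E_M$. So the infimum is attained at some $z^M\in\mathcal C$, which we may take bounded in $\prod_jH^3(0,l_j)$, uniformly in $M$, and satisfying the homogeneous boundary conditions. Put $\eps_M^2=\sum_{j<N}\|z_j^M\|^2$. Since $e(M)\geq e(M/2)+\frac M2\eps_M^2$, we have
\begin{equation}\label{penalty}
M\eps_M^2\longrightarrow0\qquad\text{as }M\to\infty.
\end{equation}
By minimality and \eqref{energy}, the free solution issued from each $z_j^M$ is trapped. Let $w_j^M$ be its trace.

\medskip
\noindent\textbf{Step 2.} \textit{First variation.}
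Let $b\in C_c^\infty(0,1)$, and let $u^\eta$ be the solution issued from $z^M$ with control $\eta b$, $\eta\in\mathbb R$. Multiplying the equation by $u_j^\eta$ gives
\[
\|u_j^\eta(1)\|^2\leq\|z_j^M\|^2+2\eta\int_0^1b\,\partial_x^2u_j^\eta(t,0)\,dt+O(\eta^2).
\]
As $\eta\to0$, the traces converge to $w_j^M$ in $H^{-1/3}(0,1)$. Since $E_M(u^\eta(1))\geq E_M(z^M)$ for both signs of $\eta$, we obtain
\begin{equation}\label{balance}
w_N^M=-M\sum_{j<N}w_j^M\qquad\text{on }(0,1).
\end{equation}

\medskip
\noindent\textbf{Step 3.} \textit{Passage to the limit.}
Along a sequence $M\to\infty$, the states $z^M$ converge in $\mathbb L^2(\mathcal T)$ to some $(0,\ldots,0,z_N)\in\mathcal C$. The free solution issued from $z_N$ is trapped, and its trace $w$ is the limit of $w_N^M$ in $H^{-1/3}(0,1)$.

By \eqref{balance} and Lemma~\ref{small}, the distance from $w_N^M$ to the finite dimensional space $\mathcal W=\sum_{j<N}\mathcal W_{l_j}$ is at most $CM\eps_M^2$. Thus \eqref{penalty} gives $w\in\mathcal W$, and Proposition~\ref{rigid} gives $z_N=0$. Hence $0\in\mathcal C$.

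\medskip
\noindent\textbf{Step 4.} \textit{Uniformity of the time.}
The free flow at time $1$ maps a bounded set into a compact set. Each point of the latter has a neighborhood that a single control sends into the ball of Theorem~\ref{local}.i with $T=1$. A finite covering completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec6}
We have determined the set of states of a KdV star network that can be steered to rest from the central vertex, and the sets of fully controlled external vertices that give small-time local null controllability. In both cases the answer depends only on which lengths are equal.

Several questions remain open. The time in Theorem~\ref{global} is obtained by compactness, and we have no explicit bound for it. We do not claim that the exponent $10$ in Theorem~\ref{local} is optimal. At external vertices our result is local and uses both boundary inputs. With only one of them, quadratic obstructions like those of \cite{CKN} may appear. It would also be natural to extend the results to trees, and to decide whether every trapped solution is stationary. Proposition~\ref{rigid} excludes only the trapped solutions needed here.

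\appendix
\section{Trapped solutions with a trigonometric trace}\label{app}
We use the following form of the Painlev\'e property of the KdV equation.

\begin{theorem}[Domrin, \cite{Dom,Dom2}]\label{domrin}
Every solution of $\partial_tq+\partial_x^3q+q\partial_xq=0$ that is holomorphic in a bidisc $\{|t-t_0|<\delta_1,\ |x-x_0|<\delta_2\}$ extends to a meromorphic function on $\{|t-t_0|<\delta_1\}\times\mathbb C$.
\end{theorem}

The result is often stated as meromorphic continuation in $x$ for each fixed $t$. The joint statement then follows from Rothstein's theorem on separate meromorphy. We apply it to $q=1+u$.

\begin{proof}[Proof of Proposition~\ref{rigid}]
Denote the trigonometric polynomial by $w$. If $w=0$, unique continuation gives $u=0$. Suppose that $w\neq0$. Since $w$ is real, its largest frequency $\omega$ is positive.

\medskip
\noindent\textbf{Step 1.} \textit{Meromorphic continuation.}
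The function $w$ is entire. The Cauchy--Kovalevskaya theorem gives a holomorphic solution of $\cL u+u\partial_xu=0$ near $\mathbb C\times\{x=0\}$ with Cauchy data $(0,0,w)$. By Theorem~\ref{domrin}, it extends to a meromorphic function $\hat u$ on $\mathbb C^2$. We claim that
\begin{equation}\label{vanish}
\hat u(t,l)=0\quad\text{whenever $\hat u$ is holomorphic at }(t,l).
\end{equation}
The points of indeterminacy of $\hat u$ are countable. Choose $t_0\in(0,1)$ so that none of them lies on $\{t=t_0\}$. If $\hat u$ is holomorphic near $\{t_0\}\times[0,x]$, with $x\leq l$, unique continuation shows that $\hat u=u$ on $[0,x]$ for real $t$ near $t_0$. Since $u(t_0,\cdot)$ is bounded, there is no first pole on $\{t_0\}\times[0,l]$. Hence $\hat u(t,l)=0$ near $t_0$, and \eqref{vanish} follows from the identity theorem.

We will contradict \eqref{vanish} at a complex time at which $w$ is large.

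\medskip
\noindent\textbf{Step 2.} \textit{Rescaling.}
As $\im t\to-\infty$, we have $w(t)=ae^{i\omega t}(1+o(1))$ with $a\neq0$. By Rouch\'e's theorem, for every large $\kappa$ there is $t_\kappa\in\mathbb C$ with $w(t_\kappa)=\kappa^4$ and $|w|\leq C\kappa^4$ on $|t-t_\kappa|\leq1$. Write
\[
u=\kappa^2U(s,X),\qquad s=\kappa(t-t_\kappa),\qquad X=\kappa x,\qquad V=\partial_XU,\qquad P=\partial_X^2U+\tfrac12U^2.
\]
The lateral Cauchy problem becomes
\begin{equation}\label{system}
\partial_X(U,V,P)=\bigl(V,\ P-\tfrac12U^2,\ -\kappa^{-2}f\bigr),\qquad f=\partial_sU+V,
\end{equation}
with data $(0,0,\kappa^{-4}w(t_\kappa+s/\kappa))$ at $X=0$.

Without the term $\kappa^{-2}f$, this is an ordinary differential system with the first integrals
\[
I=\bigl(P-1,\ \tfrac12V^2+\tfrac16U^3-PU\bigr).
\]
The orbit through $(0,0,1)$ is periodic, and $U$ oscillates on it between $0$ and $\sqrt6$. Near this orbit there are real analytic coordinates $(I,\Theta)$, $\Theta\in\mathbb R/2\pi\mathbb Z$, in which the unperturbed flow is $I'=0$, $\Theta'=\nu(I)$. We normalize them by $\Theta=0$ on $\{V=0\}$ near $(0,0,1)$. Write $U=\mathsf U(I,\Theta)$ and $\nu_0=\nu(0)>0$. Then
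\[
V=\nu\,\mathsf U_\Theta,\qquad\mathsf U(0,0)=0,\qquad\mathsf U(0,\pi)=\sqrt6.
\]
The parametrization extends to a local biholomorphism for small complex $I$ and small $|\im\Theta|$.

Set $I=Z_1/\kappa$ and $\Theta=\kappa\nu_0x+Z_2$. In the original variable $x$, system \eqref{system} reads
\begin{equation}\label{slowsystem}
\begin{aligned}
\partial_xZ_1&=(-1,\mathsf U)f,\\
\partial_xZ_2&=\kappa\bigl(\nu(Z_1/\kappa)-\nu_0\bigr)-\kappa^{-1}f\,\partial_P\Theta,\\
f&=\mathsf U_\Theta\,(\nu+\partial_sZ_2)+\kappa^{-1}\mathsf U_I\cdot\partial_sZ_1.
\end{aligned}
\end{equation}
At $x=0$ we have $Z_2=0$ and $Z_1=Z_1^0(s)$, where $|Z_1^0(s)|\leq C|s|$ for $|s|\leq1$ by the Schwarz lemma.

System \eqref{slowsystem} has the form $\partial_xZ=\mathbf A(x,Z)\partial_sZ+\mathbf B(x,Z)$. For real $x$, bounded $Z_1$ and small $Z_2$, the coefficients are holomorphic in $Z$ and bounded uniformly in $\kappa$. All entries of $\mathbf A$ are $O(1/\kappa)$, except for the coefficient of $\partial_sZ_2$ in the first equation. Given $\mu>0$, we can therefore choose a norm $|Z|=\eta|Z_1|+|Z_2|$ for which $|\mathbf A|\leq\mu$ when $\kappa$ is large.

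\medskip
\noindent\textbf{Step 3.} \textit{Averaging.}
Define
\[
\bar Z_2=x\,\nabla\nu(0)\cdot Z_1^0(s),\qquad
\bar Z_1=Z_1^0+\frac{\nu_0+\partial_s\bar Z_2}{\kappa\nu_0}\bigl(-\mathsf U,\tfrac12\mathsf U^2\bigr)(0,\kappa\nu_0x+\bar Z_2).
\]
Fix a small $r>0$ so that, for $0\leq x\leq l$ and $|s|\leq2r$, these values stay at a fixed distance from the boundary of the domain of the coefficients. The function $\bar Z$ has the prescribed data at $x=0$, and for $|s|\leq r$ it solves \eqref{slowsystem} up to an error $O(1/\kappa)$.

We correct it by the weighted contraction argument of Walter \cite{Wal}. Put $c_*=r/(2l)$ and $d=r-|s|-c_*x$. On $\{0\leq x\leq l,\ d>0\}$, consider the continuous functions $W$ that are holomorphic in $s$, with the norm
\[
\|W\|_*=\sup e^{-\lambda x}d^{1/2}|W|,
\]
where $\lambda>0$ will be chosen below. For $Y=\int_0^xW$, integration in $x$ and Cauchy's estimate on discs of radius $d/2$ give
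\[
|Y|\leq e^{\lambda x}\min\Bigl\{\frac1{\lambda d^{1/2}},\frac{2r^{1/2}}{c_*}\Bigr\}\|W\|_*,\qquad
|\partial_sY|\leq\frac{6e^{\lambda x}}{c_*d^{1/2}}\|W\|_*.
\]
Consider the map
\[
W\longmapsto\mathbf A(x,\bar Z+Y)\,\partial_s(\bar Z+Y)+\mathbf B(x,\bar Z+Y)-\partial_x\bar Z.
\]
Its value at $W=0$ has norm $O(1/\kappa)$. On the ball of radius $\kappa^{-1/2}$, its Lipschitz constant is at most
\[
\frac{6\mu}{c_*}+\frac{C_\mu}\lambda+C_{\mu,\lambda}\,\kappa^{-1/2}.
\]
We take $\mu=c_*/24$, then $\lambda$ large, and then $\kappa$ large. The map is a contraction of this ball. Its fixed point gives a solution $Z=\bar Z+o(1)$ of \eqref{slowsystem} on $0\leq x\leq l$, $|s|<r/2$.

\medskip
\noindent\textbf{Step 4.} \textit{Conclusion.}
We have obtained a solution of \eqref{system} that is $C^1$ in $X$ and holomorphic in $s$. By uniqueness in this class \cite{Nis}, it coincides near each point with the Cauchy--Kovalevskaya solution having the same data. It therefore extends holomorphically to a neighborhood of $\{t_\kappa\}\times[0,l]$. It agrees with $\hat u$ near $x=0$, and hence in that whole neighborhood.

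At $s=0$ we have $\bar Z_2=0$. Letting $\kappa\to\infty$ with $\kappa\nu_0l\in\pi+2\pi\mathbb Z$, we find
\[
\kappa^{-2}\hat u(t_\kappa,l)\longrightarrow\mathsf U(0,\pi)=\sqrt6.
\]
This contradicts \eqref{vanish}.
\end{proof}

\end{document}
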